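\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Fluctuations of torsion in abelian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the second term in the growth of torsion homology for almost all abelian coverings of the exterior of a link with $m\ge2$ components. In a covering of degree $N$, the logarithm of the torsion number differs from $N$ times the Mahler measure of the first nonzero Alexander polynomial by a quantity which, divided by $N^{(m-1)/2m}$, has an explicit limit distribution. The limit is either zero or without atoms, and we say exactly when each case occurs. There is no hypothesis on the link, and the result holds in every degree for every finite complex.
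\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be the exterior of a link with $m$ components in the three-sphere, and put $G=H_1(M)=\ZZ^m$. A subgroup $H\subset G$ of finite index $N=[G:H]$ determines a covering $M_H$ of degree $N$. Let $\alpha(H)$ be the length of a shortest nonzero vector of $H$, let $\Delta$ be the first nonzero Alexander polynomial of the link, and let $\mm(\Delta)$ be its logarithmic Mahler measure. Silver and Williams \cite{SW} conjectured that
\begin{equation}\label{conj}
\lim_{\alpha(H)\to\infty}\frac{\log|H_1(M_H)_{tors}|}{[G:H]}=\mm(\Delta).
\end{equation}

For knots this goes back to Riley \cite{Ri} and to Gonz\'alez-Acu\~na and Short \cite{GS}. For links, Silver and Williams obtained \eqref{conj} with an upper limit when the first Alexander polynomial is nonzero. Raimbault \cite{Ra} proved for every link that the upper limit is at least $\mm(\Delta)$, by constructing a particular sequence of subgroups, and Le \cite{Le} proved that it equals $\mm(\Delta)$. Dimitrov \cite{Di} then established \eqref{conj} along the subgroups $n\ZZ^m$.

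The problem is governed by the Riemann sums of $\log|\Delta|$ over finite subgroups of the unit torus. If the zeroes of $\Delta$ on that torus have codimension at least two, these sums converge by a theorem of Lind, Schmidt and Verbitskiy \cite{LSV}, and Dimitrov and Habegger \cite{DH} save a small power of $\alpha(H)$ in the error. In general one needs lower bounds for the values of $\Delta$ at roots of unity. For bounds of this kind which allow a sparse set of exceptions see Habegger \cite{Ha}, and for bounds under the uniform $abc$ conjecture see Cheng \cite{Ch}.

Here we find the exact size and the distribution of the error
$$E(H)=\log|H_1(M_H)_{tors}|-N\,\mm(\Delta).$$
From now on $m\ge2$, and
$$\rho=\frac{m-1}{2m}.$$
A property holds for \emph{almost all} $H$ if the proportion of subgroups of index at most $X$ which have it tends to $1$ as $X\to\infty$. We call an irreducible Laurent polynomial \emph{full} if its Newton polytope has dimension $m$, and \emph{curved} if moreover its zero set in the unit torus has real dimension $m-1$.

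\begin{theo}\label{Main1}
Let $\xi(N)$ be any function tending to infinity. For every link with $m\ge2$ components and almost all $H$ we have
$$\bigl|\log|H_1(M_H)_{tors}|-N\,\mm(\Delta)\bigr|\le\xi(N)\,N^{\rho}.$$
If $\Delta$ has a curved factor, then $|E(H)|\ge N^\rho/\xi(N)$ for almost all $H$, and $E(H)$ takes each sign for a positive proportion of subgroups. If it has none, then for every $\varepsilon>0$ we have $|E(H)|\le\varepsilon N^\rho$ for almost all $H$.
\end{theo}

Almost all $H$ satisfy $\alpha(H)\ge N^{1/m}/\xi(N)$. Thus \eqref{conj} holds along a set of subgroups of density one, which contains Raimbault's theorem, and it holds there with the best possible error term. The link $6^2_2$ already has a curved Alexander polynomial, and its error has exact order $N^{1/4}$. Theorem \ref{Main1} is an immediate consequence of the following limit law.

\begin{theo}\label{Main2}
Let $M$ be a finite connected CW-complex with a surjection $\pi_1(M)\to G=\ZZ^m$, $m\ge 2$, let $\widehat M$ be the associated covering, and let $\Delta$ be the first nonzero Alexander polynomial of $H_i(\widehat M)$. Choose $H$ uniformly among the subgroups of index at most $X$. As $X\to\infty$,
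$$\frac{\log|H_i(M_H)_{tors}|-N\,\mm(\Delta)}{N^{\rho}}$$
converges in distribution to a real random variable $\cL_\Delta$, given by the series \eqref{series}. If $\Delta$ has no curved factor then $\cL_\Delta=0$. Otherwise $\cL_\Delta$ has no atoms and takes both signs with positive probability.
\end{theo}

The series runs over a random unimodular lattice, and its coefficients involve the curvature of the real zero set of $\Delta$. Limit laws of this kind arose for lattice point problems in the work of Heath-Brown \cite{HB} and Bleher \cite{Bl}. The closest result is the theorem of Dolgopyat and Fayad \cite{DF} on the visits of a toral translation to a convex body, which has the same exponent. We follow their general plan: discard the high frequencies, apply stationary phase to the others, and show that the phases equidistribute.

In \cite{DF} the starting point of the orbit is random, so Parseval's identity disposes of the high frequencies. Our sums are over subgroups and have no random translation, and this step becomes the main difficulty. We must also deal with an unbounded function, with zero sets that may be singular, and with the difference between torsion numbers and Riemann sums. Le's method shows that this difference is $o(N)$, and we show that it is typically $O(\log^2N)$.

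\subsection*{Limitations and outline}
We do not prove \eqref{conj} for all subgroups. A single character of $G/H$ at which $\Delta$ is exponentially small would spoil the limit, and our arguments show only that such subgroups are rare.

Section 1 fixes notation and recalls standard facts. Section 2 replaces the torsion number by a short Fourier sum. Section 3 finds the distribution of that sum and proves the theorems, and Section 4 gives examples. Two longer estimates for the high frequencies are proved in the Appendix.

\section{Review of Alexander polynomials, random subgroups and zero sets}

We write $\TT=\RR^m/\ZZ^m$, $\TT[q]$ for its $q$-torsion and $e(s)=e^{2\pi is}$. A Laurent polynomial $P=\sum p_\gamma t^\gamma\in\ZZ[G]$ is viewed as the function $P(x)=\sum p_\gamma e(\gamma\cdot x)$ on $\TT$, so that $\mm(P)=\int_\TT\log|P|$. The annihilator $H^\perp\subset\TT$ of $H$ has order $N$. The letters $c$ and $C$ denote small and large positive constants, which may change from line to line. These and all implied constants may depend on the fixed data.

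\subsection{Alexander polynomials}\label{alex}

Let $A$ be a matrix of rank $r$ over $\ZZ[G]$. The first nonzero Alexander polynomial of $\coker A$ is the gcd of the $r\times r$ minors of $A$. It depends only on the torsion submodule of $\coker A$ (see \cite[\S4]{Tu}). We write $A_H$ for the reduction of $A$ to $\ZZ[G/H]$.

Let $C_*,d_*$ be the cellular complex of $\widehat M$. Since $C_i/\ker d_i$ is torsion-free, $H_i(\widehat M)$ and $\coker d_{i+1}$ have the same torsion submodule. For the same reason $H_i(M_H)_{tors}=(\coker d_{i+1,H})_{tors}$. So Theorem \ref{Main2} is a statement about the single matrix $A=d_{i+1}$.

\subsection{Random subgroups}

Let $\PP_X$ and $\EE_X$ denote probability and expectation for a uniformly chosen subgroup of index at most $X$, and put
$$Y=X^{1/m},\qquad\text{so that}\qquad X^\rho=Y^{(m-1)/2}.$$
A quantity is $O_\PP(u)$ if its quotient by $u$ is bounded in probability as $X\to\infty$, and $o_\PP(u)$ if this quotient tends to $0$ in probability.

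The number of subgroups of index at most $X$ is asymptotic to $v_mX^m$, where $v_m=\zeta(2)\cdots\zeta(m)/m$. Applying this inside a subgroup of index $q$, we get
\begin{equation}\label{first}
\PP_X(x\in H^\perp)\ll q^{-m}\quad\text{if $x\in\TT$ has order $q$.}
\end{equation}
For a function $w$ on $\TT$ put
$$D_q(w)=q^{-m}\sum_{x\in\TT[q]}\Bigl|\sum_{k\in(\ZZ/q)^\times}w(kx)\Bigr|.$$
Grouping the generators of each cyclic subgroup of $H^\perp$ and using \eqref{first} gives
\begin{equation}\label{levels}
\EE_X\Bigl|\sum_{x\in H^\perp}w(x)\Bigr|\ll\sum_{q\le X}\frac{D_q(w)}{\varphi(q)},
\qquad
\frac{D_q(w)}{\varphi(q)}\le q^{-m}\sum_{x\in\TT[q]}|w(x)|.
\end{equation}

We shall also write $H=B\ZZ^m$ with $B$ an integer matrix. Take an open fundamental cone of Minkowski-reduced bases for $GL_m(\RR)/GL_m(\ZZ)$, and let $\cF$ be its part where $|\det|<1$. By Minkowski's formula $\cF$ has Lebesgue measure $v_m$. If $b$ is uniform in $\cF$, then $|\det b|^{-1/m}b\ZZ^m$ is a Haar-random unimodular lattice (see \cite{Si}). For $0\le\omega\in C_c^\infty(\cF)$ let $\PP_\omega$ be the measure giving mass $Y^{-m^2}\omega(B/Y)$ to each integer matrix $B$, and let $\EE_\omega$ be its integral.

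Then $\PP_\omega\ll\PP_X$. Conversely, if $\omega$ is close in $L^1$ to the constant $1/v_m$, then $\PP_\omega$ is close to $\PP_X$ in total variation for large $X$. Statements in probability or in distribution may therefore be proved for $\PP_X$ or for every $\PP_\omega$, as convenient.

\subsection{Real zero sets}

All the sets and functions describing the zeroes of a Laurent polynomial on $\TT$ are globally subanalytic. We use the following standard properties of this class \cite{DM,YC}.
\begin{itemize}
\item[(i)] There are finite analytic cell decompositions, and the number of connected components is bounded in families.
\item[(ii)] A bounded set of positive codimension in $\RR^n$ has finite $(n-1)$-volume, and its $\tau$-neighbourhood has volume $O(\tau)$ for $\tau\le1$.
\item[(iii)] (\L ojasiewicz.) A positive continuous function on the complement of a closed set $\cE$ in a compact set is $\gg\tau^C$ and $\ll\tau^{-C}$ at distance at least $\tau$ from $\cE$.
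\end{itemize}

Let $P$ be full and let $V\subset\TT$ be its zero set. Let $V^\circ$ be the set of points near which $V$ is an analytic hypersurface, and $K$ the Gauss--Kronecker curvature of $V^\circ$. Thus $P$ is curved exactly when $V^\circ\ne\emptyset$. The name is justified by the next lemma.

\begin{lem}\label{curv}
The curvature $K$ does not vanish identically on any nonempty open subset of $V^\circ$.
\end{lem}

\begin{proof}
Otherwise the Gauss map has constant rank less than $m-1$ on some open subset. Its fibres there are pieces of affine subspaces \cite{HN}, so each point $x$ of that subset lies on a line $x+\RR v$ on which $P$ vanishes. By linear independence of exponentials, the terms of $P$ with any given value of $\gamma\cdot v$ sum to zero at $x$.

As $P$ has finitely many subsums, some nonzero subsum $P_1$ supported in an affine hyperplane vanishes on an open subset of $V^\circ$. Say that this subset is a graph over the first $m-1$ coordinates. The resultant of $P$ and $P_1$ in $t_m$ is then zero, so $P$ divides $P_1$. This is impossible, since the Newton polytope of $P$ has dimension $m$.
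\end{proof}

For $0\ne\gamma\in\RR^m$ let $\Crit_P(\gamma)$ be the set of points of $V^\circ$ at which $\gamma$ is normal to $V$. By (i) and Sard's theorem there is an open cone of full measure, whose elements we call \emph{regular}, on which $\Crit_P(\gamma)$ is given locally by a bounded number of analytic functions $x_j(\gamma)$ with $K(x_j)\ne0$. These functions are homogeneous of degree $0$. Let $\sigma(x,\gamma)$ be the signature of the Hessian at $x$ of the function $y\mapsto\gamma\cdot y$ on $V^\circ$, and put
$$a(x,\gamma)=-\frac{e(\sigma(x,\gamma)/8)}{2\,|K(x)|^{1/2}\,|\gamma|^{(m+1)/2}}.$$
The differential of $x_j$ takes values in the tangent space $\gamma^\perp$, and on that space it is minus the inverse of the Hessian. In particular
\begin{equation}\label{envelope}
\nabla_\gamma\bigl(\gamma\cdot x_j(\gamma)\bigr)=x_j(\gamma).
\end{equation}
Here and below the $x_j$ are locally lifted to $\RR^m$.

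\section{Approximation for the torsion numbers}

For $0\ne P\in\ZZ[G]$ we put
$$E_P(H)=\sum_{x\in H^\perp,\ P(x)\ne0}\log|P(x)|-N\,\mm(P).$$
Our first aim is the following comparison.

\begin{prop}\label{compare}
Let $A$ be a matrix of rank $r$ over $\ZZ[G]$ and $\Delta$ the gcd of its $r\times r$ minors. Then
$$\log|(\coker A_H)_{tors}|=N\,\mm(\Delta)+E_\Delta(H)+O_\PP(\log^2X).$$
\end{prop}

We then show that, for full $P$, only frequencies of size $O(Y)$ matter in $E_P(H)$.

\subsection{Characters near the zero set}

The next lemma is much weaker than the counting theorems of \cite{Ha}, but it suffices here and its proof is elementary.

\begin{lem}\label{separ}
Let $V$ be the zero set of a nonzero Laurent polynomial. The probability that $H^\perp$ contains a point of some order $q>Q_0$ within distance $q^{-2}$ of $V$ is $O(Q_0^{-1/m^2})$, uniformly in $X$.
\end{lem}

\begin{proof}
Consider points $x$ with order in $(Q/2,Q]$, and put $\tau=Q^{-1-1/m-1/m^2}$. Call $x$ crowded if there is a point $x'\ne x$ of order $q'\le Q$ within distance $\tau$. In that case $y=q'x=q'(x-x')$ is a nonzero multiple of $x$ of norm at most $Q\tau<1$.

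There are $O((q_1Q\tau)^m)$ such points $y$ of a given order $q_1\le Q$, and each lies in $O((Q/q_1)^m)$ subgroups of order at most $Q$. So the crowded points generate $O(Q(Q^2\tau)^m)=O(Q^{m-1/m})$ cyclic groups.

The other points are $\tau$-separated, so by (ii) only $O(\tau^{1-m})=O(Q^{m-1/m^2})$ of them lie within $q^{-2}\le4\tau$ of $V$. Apply \eqref{first} to one generator of each cyclic group obtained, and sum over dyadic $Q$.
\end{proof}

\subsection{Proof of Proposition \ref{compare}}

We may assume $r\ge1$. Let $J$ be the ideal generated by the $r\times r$ minors of $A$ divided by $\Delta$. It lies in no principal prime ideal. Adding translates of its generators with disjoint supports, we find $g\in J$ whose coefficients have gcd $1$. Choose the basis of $G$ so that distinct monomials of $g$ have distinct degrees in $t_m$. By prime avoidance $J$ contains an element coprime to $g$. Eliminating $t_m$, we find a nonzero $h\in J$ which does not involve $t_m$.

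\subsubsection*{Removing the zeroes}
As in \cite{Le}, we first discard some characters. For a finite Galois-stable set $S$ of torsion points, let $\cR_S$ be the image of $\ZZ[G]$ in $\CC^S$. Let $S_0$ be the set of zeroes of $h\Delta$ in $H^\perp$, and $S=H^\perp\setminus S_0$. By Lemma \ref{separ}, outside an event of arbitrarily small probability, $S_0$ lies in a fixed finite set.

The injection $\ZZ[G/H]\to\cR_S\times\cR_{S_0}$ has as cokernel a quotient of $\cR_{S_0}$. This cokernel is killed by $N$, because $N$ times the idempotent of $S_0$ lies in $\ZZ[G/H]$, so its order is at most $N^{|S_0|}$. The cokernel of $A$ over $\cR_{S_0}$ has only finitely many possibilities. By the snake lemma, replacing $\ZZ[G/H]$ with $\cR_S$ changes the logarithm of the torsion number by $O_\PP(\log X)$.

\subsubsection*{The computation at one prime}
Fix a prime $\ell$ and an embedding $\overline{\mathbb Q}\to\CC_\ell$. Put $v=v_\ell=-\log|\cdot|_\ell$ and $v(J(x))=\min_{j\in J}v(j(x))$, which is finite for $x\in S$. Let $\mathcal O\subset\CC_\ell$ be the ring of Witt vectors of $\overline{\mathbb F}_\ell$ and $\cR=\cR_S\otimes\mathcal O$. Write $\lambda$ for length over $\mathcal O$ multiplied by $\log\ell$. If $A_0$ is a square matrix over $\cR$ whose determinant does not vanish on $S$, then $\lambda(\coker A_0)=\sum_{x\in S}v(\det A_0(x))$.

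Multiply $A$ on both sides by invertible matrices over $\mathcal O$, and let $A_0$ be the upper left $r\times r$ block of the result. By the Cauchy--Binet formula $\det A_0=\Delta u$, where $u$ is an $\mathcal O$-linear combination of the generators of $J$. For each $x\in S$, the equality $v(u(x))=v(J(x))$ is a Zariski open condition on the reductions of the two matrices, and some pair of permutation matrices satisfies it. As $\overline{\mathbb F}_\ell$ is infinite, we can arrange that it holds for all $x\in S$ at once.

Over $\cR[1/\ell]$ the block $A_0$ is invertible, and our matrix factors as
$$\begin{pmatrix}I\\B_1\end{pmatrix}A_0\begin{pmatrix}I&B_2\end{pmatrix}.$$
By Cramer's rule $B_1$ and $B_2$ have entries in $u^{-1}\cR$, since all $r\times r$ minors are divisible by $\Delta$. The torsion of the cokernel is $L_1/A_0L_2$, where $L_1$ is the set of $y\in\cR^r$ such that $B_1y$ has entries in $\cR$, and $L_2$ is spanned by the columns of $(I\ B_2)$. We have
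$$u\cR^r\subset L_1\subset\cR^r\subset L_2\subset u^{-1}\cR^r,$$
and therefore
$$\Bigl|\lambda(L_1/A_0L_2)-\sum_{x\in S}v(\Delta(x))\Bigr|\le2r\sum_{x\in S}v(J(x)).$$
Now sum over $\ell$. Since $\prod_S\Delta(x)$ is a nonzero integer, the valuations of $\Delta$ add up to $\sum_S\log|\Delta(x)|$, which is $N\,\mm(\Delta)+E_\Delta(H)+O_\PP(1)$.

\subsubsection*{The error}
Put $\delta(x)=\sum_\ell v_\ell(J(x))$ if $h(x)\ne0$, and $\delta(x)=0$ otherwise. By \eqref{levels} it remains to show that
\begin{equation}\label{gcd}
\sum_{x\in\TT[q]}\delta(x)\ll q^{m-1}\log 2q.
\end{equation}
Fix $\ell$ and the first $m-1$ coordinates $x'$, with $h(x')\ne0$. The coefficients of $g(x',t)$ are roots of unity times integers with gcd $1$. Up to a monomial and a unit, $g(x',t)$ is thus a product of a fixed number $d$ of factors $at-b$ with $\min(v(a),v(b))=0$.

For each factor set aside a $q$th root of unity $t_0$ which maximises $v(at_0-b)$. At every other $q$th root of unity $t$ we have $v(at-b)\le v(t-t_0)$, and $\sum_{t\ne t_0}v(t-t_0)=v(q)$. At the points set aside we use $h\in J$. This gives
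$$\sum_{x_m}v(J(x',x_m))\le d\,v(q)+d\,v(h(x')).$$
The product of the nonzero values $h(x')$ is an integer of absolute value at most $C^{q^{m-1}}$. Summing over $x'$ and $\ell$ proves \eqref{gcd}.\qed

\subsection{Fourier coefficients}

In the rest of this section $P$ is full and $f=\log|P|$. Because of singular and flat points of $V$, the coefficients $\hat f(\gamma)$ need not be $O(|\gamma|^{-(m+1)/2})$. The first part of the next lemma replaces such a bound.

\begin{lem}\label{fourier}
\begin{itemize}
\item[(a)] There is $c_0\in(0,1)$ with the following property. If $l\ge1$ is an integer and $S$ is a set of $O(\theta W^m)$ integer vectors of length $\asymp W$, with $\theta\le1$, then
$$\sum_{\gamma\in S}|\hat f(l\gamma)|^2\ll\frac{(\theta/l)^{c_0}}{l^2\,W}.$$
\item[(b)] For every $\varepsilon>0$ and all $\gamma\in\ZZ^m$ outside a set of density zero,
$$\Bigl|\hat f(-\gamma)-\sum_{x\in\Crit_P(\gamma)}a(x,\gamma)e(\gamma\cdot x)\Bigr|\le\varepsilon|\gamma|^{-(m+1)/2}.$$
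\end{itemize}
\end{lem}

\begin{proof}
Write $\gamma=(\gamma',k)$ with $k>0$. Let $w_j(x')$ be the roots of $P(x',t)$, where a root $\alpha$ outside the unit circle is replaced by $1/\bar\alpha$. The Fourier series of $\log|t-\alpha|$ gives
\begin{equation}\label{slice}
\hat f(-\gamma)=-\frac1{2k}\int F_k(x')e(\gamma'\cdot x')\,dx',\qquad F_k=\sum_jw_j^k.
\end{equation}
Remove from $[0,1]^{m-1}$ a closed subanalytic set $\cE$ of positive codimension containing the boundary. We can choose it so that on each remaining cell the roots are simple and analytic, and each has modulus $1$ everywhere or nowhere. Write those of modulus $1$ as $e(\psi_j)$. By Lemma \ref{curv} we may assume that the Hessians of the $\psi_j$ are nowhere degenerate.

Let $\phi_\tau$ be a smooth cutoff which is $0$ within distance $\tau$ of $\cE$ and $1$ beyond distance $3\tau$, with derivatives of order $i$ bounded by $O(\tau^{-i})$. By (ii) and (iii),
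\begin{equation}\label{split}
F_k=\phi_\tau\sum_je(k\psi_j)+F_k',\qquad\|F_k'\|_2^2\ll\tau+\tau^{-C}/k.
\end{equation}
Every Fourier coefficient of the first term is $O(\tau^{-C}k^{-(m-1)/2})$. Indeed, by (iii), a partition of unity reduces us to cubes of side a fixed power of $\tau$ on which $|\nabla\psi_j(x'+y)-\nabla\psi_j(x')|\gg\tau^C|y|$. Expand the squared modulus of the integral and integrate by parts $m$ times in $x'$. This bounds it by $\tau^{-C}\int_{\RR^{m-1}}(1+k|y|)^{-m}dy\ll\tau^{-C}k^{1-m}$.

Parseval's identity now shows that a nonempty set $S_k$ of vectors with last coordinate $\pm k$ satisfies
$$\sum_{\gamma\in S_k}|\hat f(\gamma)|^2\ll k^{-2}\Bigl(\tau+\frac{\tau^{-C}}k+\frac{\tau^{-C}|S_k|}{k^{m-1}}\Bigr).$$
If $|S_k|\ll k^{m-1}$, take for $\tau$ a small power of $|S_k|/k^{m-1}$. The bound becomes $O(k^{-2}(|S_k|/k^{m-1})^{c_0})$. The same holds for the other coordinates. To get (a), split $lS$ according to the position and the value of a largest coordinate, and use the concavity of $s\mapsto s^{c_0}$.

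For (b), note that for almost all directions $\gamma_m\ne0$ and no point of $\Crit_P(\gamma)$ lies over $\cE$. Fix a compact set of regular directions of this kind; by symmetry assume $\gamma_m>0$. For small $\tau$ we have $\phi_\tau=1$ near the corresponding critical points, and at these points $|\det\psi_j''|=|K|\,(|\gamma|/k)^{m+1}$. By stationary phase \cite[Chapter VIII]{St}, the first term of \eqref{split} contributes to \eqref{slice} the sum in (b), up to $O_\tau(|\gamma|^{-(m+3)/2})$.

The squares of the contributions of $F_k'$, summed over $|\gamma|\asymp W$ in the chosen directions, are $O((\tau+o(1))/W)$. By Chebyshev's inequality the exceptional $\gamma$ in these directions have upper density $O(\tau/\varepsilon^2)$. Let $\tau\to0$, and then exhaust the directions.
\end{proof}

\subsection{Removing the high frequencies}

Put $f^\flat=\max(f,-C_1\log X)$, with $C_1$ a large constant. By Lemma \ref{separ} and (iii),
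\begin{equation}\label{flat}
E_P(H)=\sum_{x\in H^\perp}f^\flat(x)-N\,\mm(P)+O_\PP(\log X).
\end{equation}
Fix a smooth radial function $\Phi:\RR^m\to[0,1]$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For a function $w$ on $\TT$ put
$$w_Z(x)=\sum_\gamma\hat w(\gamma)\Phi(\gamma/Z)e(\gamma\cdot x).$$
This is the convolution of $w$ with a Schwartz kernel at scale $1/Z$, which has integral $1$ and whose higher moments vanish. Since $f\in L^2$, (ii) and (iii) give $\|f-f^\flat\|_1\ll X^{-cC_1}$. We choose $C_1$ so that $\|f_Z-f^\flat_Z\|_\infty\ll X^{-10}$ for $1\le Z\le2X$. In all estimates below $f_Z$ and $f_Z^\flat$ are then interchangeable.

On a circle parallel to a coordinate axis $|P|$ has boundedly many intervals of monotonicity. So $f^\flat$ and $f^\flat_Z$ have variation $O(\log X)$ on each such circle, and $\|f^\flat-f^\flat_Z\|_1\ll Z^{-1}\log X$. If $w$ has variation $O(\log X)$ on these circles, and $\Gamma$ is a cube of $s^m$ points in a translate of $\TT[q]$, then comparing sums with integrals one coordinate at a time gives
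\begin{equation}\label{koksma}
\sum_{x\in\Gamma}|w(x)|\le q^m\|w\|_1+O(s^{m-1}\log X).
\end{equation}
In particular, for $q,Z\le X$,
\begin{equation}\label{crude}
D_q(f^\flat-f_Z)\ll\varphi(q)\,(Z^{-1}+q^{-1})\log X.
\end{equation}

Let $R_1$ be the largest power of $2$ below $Y^{1/5}$ if $m\ge3$, and below $Y^{1/2}\log^2X$ if $m=2$. The next two lemmas are proved in the Appendix.

\begin{lem}\label{far}
We have $\EE_X\bigl|\sum_{x\in H^\perp}(f^\flat-f_{R_1Y})(x)\bigr|=o(X^\rho)$.
\end{lem}

\begin{lem}\label{middle}
There is $c>0$ such that, for $1\le R\le R_1$ and $g=f_{2RY}-f_{RY}$,
$$\EE_\omega\Bigl|\sum_{n\in\ZZ^m}\hat g(Bn)\Bigr|^2\ll_\omega Y^{-m-1}R^{-c}.$$
\end{lem}

\begin{prop}\label{tail}
For every $\varepsilon>0$, as $R$ tends to infinity through powers of $2$,
$$\limsup_{X\to\infty}\ \PP_X\Bigl(\Bigl|E_P(H)-N\sum_{0\ne\gamma\in H}\hat f(-\gamma)\Phi\Bigl(\frac\gamma{RY}\Bigr)\Bigr|>\varepsilon N^\rho\Bigr)\longrightarrow0.$$
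\end{prop}

\begin{proof}
A trigonometric polynomial $w$ satisfies $\sum_{H^\perp}w=N\sum_{\gamma\in H}\hat w(\gamma)$. By \eqref{flat} and Lemma \ref{far}, the difference to be estimated is $\sum_{H^\perp}(f_{R_1Y}-f_{RY})+o_\PP(X^\rho)$. Summing Lemma \ref{middle} over dyadic scales, the first term has norm $O(X\,Y^{-(m+1)/2}R^{-c})=O(X^\rho R^{-c})$ in $L^2(\PP_\omega)$. Finally $N\asymp X$ on the support of $\PP_\omega$.
\end{proof}

\section{Proof of the main theorems}

Write $\Delta=\prod P^{\mu_P}$, up to a unit, with distinct irreducible $P\in\ZZ[G]$. Let $\Lambda\subset\RR^m$ be a Haar-random unimodular lattice. Given $\Lambda$, let $\chi$ be a Haar-random character of $\TT\otimes_\ZZ\Lambda$, viewed as a discrete group. We put
\begin{equation}\label{series}
\cL_\Delta=\sum_{0\ne\gamma\in\Lambda}\ \sum_{P\text{ curved}}\mu_P\sum_{x\in\Crit_P(\gamma)}a(x,\gamma)\,\chi(x\otimes\gamma).
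\end{equation}
The phases $\chi(x\otimes\gamma)$ are thus uniformly distributed subject to the integer relations among the tensors $x\otimes\gamma$. The law of $\cL_\Delta$ is the average over $\Lambda$ of its conditional laws. By \ref{alex} and Proposition \ref{compare}, Theorem \ref{Main2} follows from the next result.

\begin{theo}\label{law}
Let $0\ne\Delta\in\ZZ[G]$. For almost every $\Lambda$ the series \eqref{series} converges in $L^2(d\chi)$ and has mean zero. Under $\PP_X$, the variable $E_\Delta(H)/N^\rho$ converges in distribution to $\cL_\Delta$. If $\Delta$ has a curved factor, then $\cL_\Delta$ has no atoms.
\end{theo}

\subsection{Convergence of the series}

For almost every $\Lambda$, all nonzero $\gamma\in\Lambda$ are regular and no $\Crit_P(\gamma)$ contains a torsion point. Then every term has mean zero. If $\gamma$ and $\gamma'$ are linearly independent, the equality $x\otimes\gamma=x'\otimes\gamma'$ would force $x$ to be torsion. So terms belonging to different lines of $\Lambda$ are orthogonal.

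On each line the series converges absolutely, since $(m+1)/2>1$. Its sum there is $O(|\gamma|^{-(m+1)/2}k(\gamma))$, where $\gamma$ is primitive and $k(\gamma)=\sum_{P,x}|K(x)|^{-1/2}$. The Gauss map has Jacobian $|K|$, so the integral of $k^2$ over the unit sphere is bounded by a constant times the total area of the hypersurfaces $V^\circ$, which is finite. By Siegel's mean value theorem \cite{Si}, the sum $\sum_{|\gamma|>1}|\gamma|^{-m-1}k(\gamma)^2$ has finite mean. Hence the series converges unconditionally in $L^2(d\chi)$ for almost every $\Lambda$.

\subsection{Full factors}\label{fullsec}

We show that $N^{-\rho}\sum_{P\text{ full}}\mu_PE_P(H)$ converges in distribution to $\cL_\Delta$. Fix $R$ and $\omega$, and write $H=B\ZZ^m$ and $b=B/Y$. The truncated sum in Proposition \ref{tail} involves only the vectors $Bn$ with $n$ in a fixed finite set. For each such $n$, any given value of $Bn$ has probability $O(Y^{-m})$, so Lemma \ref{fourier}(b) applies. Since $m(1-\rho)=(m+1)/2$, the truncated sums, weighted by $\mu_P$ and divided by $N^\rho$, add up to
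\begin{equation}\label{trunc}
|\det b|^{1-\rho}\sum_{n\ne0}\Phi(bn/R)\sum_j\mu_j\,a(x_{n,j},bn)\,e(Y\,bn\cdot x_{n,j})+o_\PP(1).
\end{equation}
Here $x_{n,j}=x_{n,j}(bn)$ runs over the points of all the sets $\Crit_P(bn)$, and $\mu_j$ is the corresponding multiplicity.

Up to a null set, the support of $\omega$ is covered by countably many disjoint open cubes on which the relevant $x_{n,j}$ are analytic. Work on one cube. We claim that $b$ and the phases $e(Y\,bn\cdot x_{n,j})$ converge jointly in distribution to $b$ and the phases $\chi(x_{n,j}\otimes n)$, where $\chi$ is a random character of $\TT\otimes\ZZ^m=M_m(\RR)/M_m(\ZZ)$.

We use Weyl's criterion. For integers $k_{n,j}$ put $\Psi(b)=\sum k_{n,j}\,bn\cdot x_{n,j}$. By \eqref{envelope},
$$\nabla\Psi=\sum k_{n,j}\,x_{n,j}\,n^{T}.$$
The mean of $\prod\chi(x_{n,j}\otimes n)^{k_{n,j}}$ is $1$ if $\nabla\Psi(b)$ is an integer matrix, and $0$ otherwise. If $\nabla\Psi$ is identically equal to an integer matrix, then $Y\Psi(B/Y)=\langle\nabla\Psi,B\rangle$ is an integer, as required.

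If not, some entry $u$ of $\nabla\Psi$ is almost nowhere an integer, by analyticity. Adding $1$ to the corresponding entry of $B$ multiplies $e(Y\Psi(B/Y))$ by $e(u(B/Y))+O(1/Y)$. So for every continuous $\omega_1$ with compact support in the cube,
$$Y^{-m^2}\sum_B\omega_1(B/Y)\bigl(1-e(u(B/Y))\bigr)\,e(Y\Psi(B/Y))\longrightarrow0.$$
The functions $\omega_1\cdot(1-e(u))$ are dense in $L^1$, so the Weyl sum tends to $0$ against every continuous weight. This proves the claim. It also shows that the law of finitely many phases $\chi(x_{n,j}\otimes n)$ is the same for almost all $b$ in the cube, so that the conditional laws defining $\cL_\Delta$ depend measurably on $\Lambda$.

Thus \eqref{trunc} converges in distribution to the series \eqref{series} for $\Lambda=|\det b|^{-1/m}b\ZZ^m$, with the cutoff $\Phi(|\det b|^{1/m}\gamma/R)$ inserted. As $R\to\infty$ this tends to $\cL_\Delta$ in probability. Proposition \ref{tail} now gives the assertion.

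\subsection{The other factors}

By Lemma \ref{separ} we have $E_\Delta=\sum\mu_PE_P+O_\PP(1)$. So the convergence in Theorem \ref{law} will follow if $E_P=o_\PP(X^\rho)$ whenever the Newton polytope of $P$ has dimension $d<m$. If $d=0$ then $E_P=0$. Otherwise we may assume that $P\in\ZZ[\ZZ^d]$, where $\ZZ^d$ is spanned by the first $d$ basis vectors.

Let $H'=H\cap\ZZ^d$ have index $N'$ in $\ZZ^d$. The projection maps $H^\perp$ onto $H'^\perp$, so $E_P(H)=(N/N')E_P(H')$. Given $H'$, the group $H$ is determined by its image $H''$ in $\ZZ^{m-d}$ and a homomorphism $H''\to\ZZ^d/H'$. There are therefore $O((X/N')^{m-d}N'^{\,m-d})=O(X^{m-d})$ possibilities for $H$. Hence the law of $H'$ is bounded by a constant times the measure $\PP_X$ in rank $d$. In particular $N/N'=O_\PP(1)$.

If $d\ge2$, then \ref{fullsec} in rank $d$ gives $E_P(H')=O_\PP(X^{(d-1)/2d})$, which is enough. If $d=1$ and $P$ is cyclotomic, then $E_P(H')=O(\log X)$. If $d=1$ and $P$ is not cyclotomic, then $E_P(H')=\sum_j\log|1-w_j^{N'}|$, where the $w_j$ are the roots reflected into the unit disc. This is $O_\PP(1)$ by the equidistribution of irrational rotations.

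\subsection{Absence of atoms}\label{atoms}

Suppose that $\Delta$ has a curved factor, and condition on $\Lambda=b\ZZ^m$. Let $n$ run over the primitive vectors up to sign, and put $z_{n,j}=\chi(x_{n,j}\otimes n)$. Then $\cL_\Delta=\sum_n|bn|^{-(m+1)/2}\,\Xi_n$, where
$$\Xi_n=-\frac12\sum_j\frac{\mu_j}{|K(x_{n,j})|^{1/2}}\sum_{l\ne0}\frac{e(\sgn(l)\sigma_j/8)}{|l|^{(m+1)/2}}\,z_{n,j}^{\,l},\qquad\sigma_j=\sigma(x_{n,j},bn).$$

Consider a finite relation $\sum_ny_n(bn)n^T\in M_m(\ZZ)$, where $y_n=\sum_jk_{n,j}x_{n,j}$. For almost every $b$, each such relation holds identically near $b$. We claim that every $y_n$ is then constant.

Fix $n_0$. For each other $n$ in the relation choose a vector $u_n$ with $u_n\cdot n=0$ and $u_n\cdot n_0=1$, and differentiate with respect to $b$ in the direction $v_nu_n^T$, with $v_n$ arbitrary. These derivatives kill all terms but that of $n_0$, so all partial derivatives of $y_{n_0}$ of some order vanish. Thus $y_{n_0}$ is a polynomial, and being homogeneous of degree $0$ it is constant.

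Let $\mathcal T_n$ be the torus of all $(z_j)_j$ such that $\prod z_j^{k_j}=1$ whenever $\sum k_jx_{n,j}$ is constant. By the claim, the law of $(z_{n,j})$ is invariant under $\prod_n\mathcal T_n$. So we can write $z_{n,j}=z^0_{n,j}z'_{n,j}$, where the vectors $z_n'$ are uniform in $\mathcal T_n$ and are independent of each other and of $z^0$. Given $z^0$, the $\Xi_n$ are independent, and they have mean zero because no $x_{n,j}$ is constant.

By Lemma \ref{curv} there is a small closed ball of regular directions over which the family $(x_j)$ is nonempty. Infinitely many $bn$ point into this ball, and for these $\Xi_n=O(1)$. We show that their conditional variance is bounded below.

Let $I$ be the set of $j$ such that a nonzero integer multiple of $x_j$ differs by a constant from an integer multiple of $x_1$. Choose nonzero integers $k_j$, $j\in I$, with $k_jx_j-k_1x_1$ constant. The differential of $x_j$ is minus the inverse Hessian, so $\sgn(k_j)\sigma_j$ is the same for all $j\in I$. Hence, for $s\ge1$, the Fourier coefficient of $\Xi_n$ at the character $(z'_{n,1})^{sk_1}$ of $\mathcal T_n$ has modulus
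$$\frac12\Bigl|\sum_{j\in I}\mu_j\,|K(x_{n,j})|^{-1/2}\,|sk_j|^{-(m+1)/2}\,(z^0_{n,j})^{sk_j}\Bigr|.$$
By Dirichlet's theorem there is a bounded $s$ for which all the $(z^0_{n,j})^{sk_j}$ have real part at least $1/2$. This gives the lower bound.

It follows that, for infinitely many $n$, every atom of $\Xi_n$ has conditional mass at most $1-c$. A theorem of L\'evy \cite{Lv} states that a convergent series of independent variables has no atoms if the product of their largest atoms diverges to zero. So $\cL_\Delta$ has no atoms. This completes the proof of Theorem \ref{law}, and with it the proofs of Theorems \ref{Main1} and \ref{Main2}.\qed

\section{Examples}

\subsection{A link with error of order $N^{1/4}$}

The two-bridge link $6^2_2$ has Alexander polynomial
$$\Delta=t_1+t_1^{-1}+t_2+t_2^{-1}-1.$$
It is irreducible, since its discriminant in $t_2$ has simple roots. Its zero set is the oval $c_1+c_2=1/2$, where $c_i=\cos2\pi x_i$. The curvature is a nonzero multiple of $(c_1+c_2)(1-c_1c_2)$, so the oval is strictly convex and $\Delta$ is curved.

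Each $\gamma$ is normal to the oval at two opposite points; call $K(\gamma)>0$ the curvature there. By the description of the relations in \ref{atoms}, $E(H)/N^{1/4}$ converges in distribution to
$$-2\sum_{\gamma}\frac1{K(\gamma)^{1/2}\,|\gamma|^{3/2}}\sum_{l\ge1}\frac{\cos(2\pi l\theta_\gamma-\pi/4)}{l^{3/2}}.$$
Here $\gamma$ runs over the primitive vectors, up to sign, of a random unimodular plane lattice, and the $\theta_\gamma$ are independent and uniform in $\RR/\ZZ$.

\subsection{Smaller errors and twisted coefficients}

For the Whitehead link $\Delta=(t_1-1)(t_2-1)$ has no full factor, and the proof gives $\log|H_1(M_H)_{tors}|=O_\PP(\log^2X)$. Since Proposition \ref{compare} applies to any matrix, Theorem \ref{Main2} also holds for homology with coefficients in a local system of free abelian groups of finite rank. In that case $\Delta$ is the first nonzero twisted Alexander polynomial.

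\appendix

\section{The high frequencies}

\subsection{Proof of Lemma \ref{far}}

Put $Z_1=R_1Y$. If $m=2$, then \eqref{levels} and \eqref{crude} bound the expectation by $O(XZ_1^{-1}\log X+\log^2X)=O(X^{1/4}/\log X)$.

Let $m\ge3$. Since $\sum_{q\le X}1/\varphi(q)\ll\log X$, it suffices to prove that $D_q(f^\flat-f_{Z_1})\ll X^{\rho-c}$ for every $q\le X$. Fix $\kappa>0$, small in terms of $m$ and $c_0$, and put $Z_2=\max(Z_1,qX^{\kappa-\rho})$. By \eqref{crude} we have $D_q(f^\flat-f_{Z_2})\ll X^{\rho-\kappa}\log X$. So we may assume that $Z_2>Z_1$, and we must estimate $D_q(f_{Z_2}-f_{Z_1})$.

Split this trigonometric polynomial into pieces $w$, indexed by an integer $l\ge1$ and a power of two $W$. The frequencies of $w$ are the $l\gamma$ with $\gamma$ primitive and $W\le|\gamma|<2W$. We have $|\hat w|\le|\hat f|$ and $Z_1/2\le lW\le2Z_2$. Put $d=\gcd(l,q)$. Since $\sum_{l\le2X}\gcd(l,q)/l\ll_\varepsilon X^\varepsilon$, it is enough to show that
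\begin{equation}\label{piece}
D_q(w)\ll(d/l)X^{\rho-c}.
\end{equation}

\subsubsection*{The case $W\le Y^{1+\kappa}$}
For primitive $\gamma$ and uniform $x\in\TT[q]$, the residue $s=q\,\gamma\cdot x$ is uniform modulo $q$. The Ramanujan sum $\sum_ke(kls/q)$ has modulus at most $\gcd(q,ls)$, whose mean is $O(dX^\varepsilon)$. By Cauchy--Schwarz and Lemma \ref{fourier}(a),
$$D_q(w)\ll dX^\varepsilon\sum_\gamma|\hat f(l\gamma)|\ll(d/l)\,X^\varepsilon\,W^{(m-1)/2}\,l^{-c_0/2}.$$
As $l\gg Y^{1/5-\kappa}$, this gives \eqref{piece}.

\subsubsection*{The case $W>Y^{1+\kappa}$}
Put $q'=q/d$ and $\beta=W/q'$, so that $\beta\le lW/q\le2X^{\kappa-\rho}$. Let $\nu(\gamma)$ be the number of primitive $\gamma'\ne\pm\gamma$ with $W\le|\gamma'|<2W$ and $\gamma'\in\ZZ\gamma+q'\ZZ^m$. This relation between primitive vectors is symmetric, and a congruence $l\gamma'\equiv kl\gamma\pmod q$ has at most $d$ solutions $k$. By Cauchy--Schwarz and orthogonality on $\TT[q]$,
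\begin{equation}\label{schur}
D_q(w)^2\le\varphi(q)\sum_k\sum_{l\gamma'\equiv kl\gamma}|\hat f(l\gamma)\hat f(l\gamma')|\le qd\sum_\gamma|\hat f(l\gamma)|^2\,(2+\nu(\gamma)).
\end{equation}

We have $\nu(\gamma)\ll1+W\beta$. Indeed, the lattice $\gamma\wedge\ZZ^m$ has rank $m-1$ and covolume $|\gamma|^{m-2}$, and its successive minima are at most $|\gamma|$. The product of the first $j$ minima is thus $\gg W^{j-1}$. So this lattice has $O(1+\max_{j\ge1}(W\beta)^jW^{1-j})=O(1+W\beta)$ points of norm at most $4W\beta$. The vector $(\gamma\wedge\gamma')/q'$ is one of them, and it determines $\gamma'$ up to $O(1)$ choices.

We also have $\sum_\gamma\nu(\gamma)\ll q'(W\beta)^m$. Indeed, if $\gamma'\equiv k\gamma\pmod{q'}$, the $m$ pairs $(\gamma_i,\gamma_i')$ lie in a plane lattice of covolume $q'$ depending only on $k$. They lie in a disc of radius $O(W)$ and span the plane, so that disc contains only $O(W^2/q')$ points of the lattice.

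Consequently the number of $\gamma$ with $\nu(\gamma)>W\beta^{3/2}$ is $O(W^m\beta^{m-5/2})=O(W^m\beta^{1/2})$. Apply Lemma \ref{fourier}(a) to these vectors with $\theta=\beta^{1/2}$, and to all vectors with $\theta=1$. Then \eqref{schur} gives
$$D_q(w)^2\ll\frac d{l^2}\Bigl(\frac qW+q\beta^{1+c_0/2}\Bigr).$$
Now $q/W\le X^{2\rho}Y^{-\kappa}$. Also $q\beta\ll X^{1-\rho+\kappa}\le X^{2\rho+\kappa}$, because $\rho\ge1/3$. For small $\kappa$ the remaining factor $\beta^{c_0/2}$ outweighs $X^\kappa$, and \eqref{piece} follows.\qed

\subsection{A lattice point estimate in the plane}

For $m=2$ we need a small saving over \eqref{koksma}. It comes from a classical argument on the slopes of chords of a convex arc.

\begin{lem}\label{grid}
Let $m=2$, $Y\le Z\le X$ and $g=f_{2Z}-f_Z$. If $Y^{1/30}\le q\le Z^{3/4}$, then $\sum_{x\in u+\TT[q]}|g(x)|\ll q^{1-c}$ uniformly in $u\in\TT$.
\end{lem}

\begin{proof}
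Put $\eta=Z^{-5/6}$, so that $q\eta\le q^{-1/9}$, and put $\tau=q^{-\kappa}$ with $\kappa>0$ small. If $|P(x)|>\eta$, then on a ball of radius $c\eta$ around $x$ the derivatives of $f$ of order $i\ge1$ are $O(\eta^{-i})$. The kernel defining $g$ decays rapidly and all its moments vanish. So $g(x)\ll_i(Z\eta)^{-i}\log X+X^{-10}$ for every $i$, and these points contribute $O(1)$.

Let $\cE$ consist of the points of $V$ where $\partial_2P=0$, or which are not in $V^\circ$, or where $K=0$. This set is finite, by the irreducibility of $P$ and Lemma \ref{curv}. By \eqref{koksma}, the points within distance $\tau$ of $\cE$ contribute $O((q^2/Z+\tau q)\log X)$. Since $\|g\|_\infty\ll\log X$, it remains to count the grid points with $|P(x)|\le\eta$ at distance at least $\tau$ from $\cE$.

If $V$ is finite there are none for large $X$, by (iii). Otherwise $P(t^{-1})$ is a unit multiple of $P$, so that on $\RR^2$ the function $P$ is a real analytic function times a smooth factor of modulus $1$. By (i), (iii) and the implicit function theorem, the points to be counted lie within vertical distance $O(\tau^{-C}\eta)$ of boundedly many graphs $x_2=\psi(x_1)$. These are defined over intervals of bounded length, on which $|\psi'|\ll\tau^{-C}$ and $\tau^C\ll|\psi''|\ll\tau^{-C}$.

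Near one graph there is at most one such point for each abscissa. Order them by abscissa. Only $O(\tau q)$ of them have no successor within horizontal distance $1/(\tau q)$. At any other one, comparison with the chord to its successor shows that $\psi'$ is within $O(\tau^{-C}(q\eta+1/q))$ of a fraction with denominator at most $1/\tau$. There are $O(\tau^{-C})$ relevant fractions, and each confines $x_1$ to an interval of length $O(\tau^{-C}(q\eta+1/q))$. The total count is $O(\tau q+\tau^{-C}(q^{8/9}+1))$, which is $O(q^{1-c})$ for small $\kappa$.
\end{proof}

\subsection{Proof of Lemma \ref{middle}}

Put $Z=RY$ and $I(n,n')=\EE_\omega\,\hat g(Bn)\overline{\hat g(Bn')}$. We must bound the sum of the $I(n,n')$, and only vectors with $|n|\asymp|n'|\asymp R$ occur.

\subsubsection*{Proportional vectors}
Let $n_0$ be primitive with $|n_0|\ll Y$. The integer vectors orthogonal to $n_0$ form a lattice of covolume $|n_0|$ whose successive minima are $O(|n_0|)$. Applying this to each row of $B$, we see that any given value of $Bn_0$ has probability $O((Y|n_0|)^{-m})$. By Lemma \ref{fourier}(a),
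\begin{equation}\label{diag}
\EE_\omega|\hat g(lBn_0)|^2\ll(Y|n_0|)^{-m-1}\,|l|^{-2-c_0}.
\end{equation}
We sum over $|l|\gg R/|n_0|$ by Minkowski's inequality. The proportional pairs then contribute
$$\ll\sum_{n_0}(Y|n_0|)^{-m-1}(R/|n_0|)^{-c_0}\ll Y^{-m-1}R^{-c_0}.$$

\subsubsection*{Independent vectors, $R\le Y^{1/5}$}
Put $\Theta(y)=(1+Y\|y\|)^{-m-1}$, where $\|y\|$ is the distance from $y$ to $0$ in $\TT$. Writing the Fourier coefficients as integrals and applying Poisson summation in $B$, we get
\begin{equation}\label{poisson}
|I(n,n')|\ll\iint|g(x)|\,|g(x')|\prod_{j=1}^m\Theta(n_jx-n_j'x')\,dx\,dx'.
\end{equation}
Keep two indices $j$ for which the corresponding minor of $(n,n')$ is nonzero. The two expressions $n_jx-n_j'x'$ define a surjective endomorphism of $\TT\times\TT$, which preserves Haar measure. Hence $I(n,n')\ll Y^{-2m}\log^2X$. The total is $O(R^{2m}Y^{-2m}\log^2X)=O(Y^{-m-1-c})$. This finishes the proof when $m\ge3$.

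\subsubsection*{Independent vectors, $m=2$ and $R>Y^{1/5}$}
Let $l$ and $l'$ be the gcds of the coordinates of $n$ and of $n'$, and put $q=|\det(n,n')|/l'$. Then $l$ divides $q$, and $q\ll R^2$. Given $n'$ and $q$ there are $O(l')$ choices for $n$. Moreover
$$\sum_{n'}l'\ll R^2\log X,\qquad\sum_{n'}l'^{\,3/2}\ll R^{5/2}.$$

By \eqref{diag} and Cauchy--Schwarz, $I(n,n')\ll Z^{-3}(ll')^{1/2}\le Z^{-3}(ql')^{1/2}$. So the pairs with $q\le R^{1/6}$ contribute $O(Z^{-3}R^{1/4}R^{5/2})=O(Y^{-3}R^{-1/4})$.

For the remaining pairs we return to \eqref{poisson}. The kernel of our endomorphism is $\{x\otimes n=x'\otimes n'\}$. Completing $n'/l'$ to a basis of $\ZZ^2$ shows that its first projection is $\TT[q]$. Bound $|g(x')|$ by $O(\log X)$ and average first over the cosets of the kernel. Since $Y^{1/30}\le q\le Z^{3/4}$ for large $X$, Lemma \ref{grid} gives
$$I(n,n')\ll Y^{-4}\log X\,\sup_u\,q^{-2}\sum_{x\in u+\TT[q]}|g(x)|\ll Y^{-4}q^{-1-c}\log X.$$
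These pairs therefore contribute $O(Y^{-4}R^{2-c/6}\log^2X)$. As $R^2\le Y\log^4X$ and $R>Y^{1/5}$, this is $O(Y^{-3}R^{-c/7})$.\qed

\end{document}
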